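\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calR}{\mathcal R}
\newcommand{\um}{\underline m}
\newcommand{\ug}{\underline g}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{notation}[equation]{Notation}

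\title[Unramified extensions: base fields, orderings, and a counterexample]{Galois groups of maximal unramified extensions: general base fields, general orderings, and a counterexample over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Wood, and Zureick-Brown conjectured a distribution for the Galois group of the maximal unramified extension of a random totally real $\Gamma$-extension of $\Q$ or $\F_q(t)$. In Part I, we extend their random group to base fields that have unramified extensions of their own. In Part II, we find the moments over every global function field, for every signature and every ordering by an inertial height. Here $q$ is fixed, prime to the groups involved, and larger than a bound that depends only on these groups. In particular, over $\F_q(t)$ their moments are correct for an ordering exactly when the inertia generators of least weight generate $\Gamma$. In Part III, we prove that their conjecture over $\Q$ is false for a group $\Gamma$ of order $384$.
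\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Fix a non-trivial finite group $\Gamma$. Let $K$ run through the totally real $\Gamma$-extensions of $\Q$ or $\F_q(t)$, ordered by the product of their ramified primes. Liu, Wood, and Zureick-Brown \cite{LWZ} constructed a measure $\mu_\Gamma$ and conjectured that, away from certain bad primes, it describes the Galois group of the maximal unramified extension of $K$. Their main theorem \cite[Theorem 1.4]{LWZ} confirms the moments of $\mu_\Gamma$ over $\F_q(t)$ when one first lets $q\to\infty$. Landesman and Levy \cite{LL1} have since obtained each moment for all sufficiently large fixed $q$.

In these statements the base field and the ordering are chosen so that the fields $K$ should not have unramified extensions in common. They do have some in common if the base field has unramified extensions, or if the ordering makes one subfield occur with positive density. This paper is about what happens then. Over function fields we show that there is one subfield of $K$ responsible for both effects, and that relative to this subfield the moments are given by a universal formula. Over $\Q$ we show that a fixed subfield can dominate even in the setting of \cite{LWZ}, so that the conjecture fails.

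\subsection{Main results}
Let $Q$ be the function field of a smooth projective geometrically connected curve $X$ over $k=\F_q$. Fix a non-empty finite set $T$ of places, to be thought of as infinite, and let $d$ be the greatest common divisor of their degrees. A \emph{signature} is a choice of homomorphisms $\phi_v\colon\Gal_{Q_v}\to\Gamma$ for $v\in T$ that are conjugate to the restrictions of some homomorphism $\Gal_Q\to\Gamma$, not necessarily surjective. Let $\Gamma_v$ be the image of $\phi_v$. The trivial signature corresponds to totally real fields.

A \emph{weight} is a function $w\colon\Gamma\setminus\{1\}\to\Z_{>0}$ such that $w(\gamma)$ depends only on the conjugacy class of $\langle\gamma\rangle$. The \emph{height} of a tame $\Gamma$-extension is $\sum w(\gamma_v)\deg v$, where $v\notin T$ runs over the ramified places and $\gamma_v$ generates inertia at $v$. The weight $w=1$ gives the ordering of \cite{LWZ}. Other weights give the orderings by the discriminant of $K$ or of any subfield with Galois closure $K$. Let $\Delta$ be the normal subgroup of $\Gamma$ generated by the elements of least weight. We call $w$ \emph{balanced} if $\Delta=\Gamma$.

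Let $\E_n$ and $\Prob_n$ denote the average and the proportion over the $\Gamma$-extensions $K/Q$ that have constant field $k$, the given signature, and height at most $n$. For a finite extension $K/Q$, let $G_K$ be the Galois group of the maximal extension of $K$ that is unramified, split completely above $T$, and of degree prime to $|\Gamma|$. For a group $H$ with an action of $\Gamma$, let $[H,\Delta]$ be generated by the elements $h^{-1}\delta(h)$ with $h\in H$ and $\delta\in\Delta$.

\begin{theorem}\label{T:main}
Let $H$ be a finite $\Gamma$-group of order prime to $|\Gamma|$. There is a number $q_0$, depending only on $\Gamma$ and $H$, with the following property. Take any $Q$, $T$, signature and weight such that $q\geq q_0$, $(q,|\Gamma||H|)=1$ and $(q^d-1,|H|)=1$, and put $H_0=[H,\Delta]$. Then the family is non-empty for large $n$, and as $n\to\infty$,
\[
\E_n\,|\Sur_\Gamma(G_K,H)|=\frac{|H_0^\Gamma|}{\prod_{v\in T}|H_0^{\Gamma_v}|}\;\E_n\,|\Sur_\Gamma(G_{K^\Delta},H/H_0)|+o(1).
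\]
\end{theorem}

The group $H$ need not be admissible, and nothing is assumed about the genus or the class number of $Q$. The hypothesis on $q^d-1$ is removed in Theorem~\ref{T:general}. For a balanced weight we have $K^\Delta=Q$, which gives the first part of the following.

\begin{corollary}\label{C:balanced}
If $w$ is balanced, then under the hypotheses of Theorem~\ref{T:main},
\[
\lim_{n\to\infty}\E_n\,|\Sur_\Gamma(G_K,H)|=|\Sur(G_Q,H/H_0)|\,\frac{|H_0^\Gamma|}{\prod_{v\in T}|H_0^{\Gamma_v}|},\qquad H_0=[H,\Gamma].
\]
If $w$ is not balanced, there is an abelian admissible $H$ of odd order for which this formula fails for the totally real extensions of $\F_q(t)$, for all large $q$ prime to $|\Gamma||H|$.
\end{corollary}

For example, the formula holds for $S_r$-fields of degree $r$ ordered by discriminant, over any base. In \cite[Section 1.5]{LWZ} it is asked how to build a random extension of the unramified Galois group of a general base field. Section~\ref{S:group} constructs such groups $X_n$ by generators and random relations.

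\begin{theorem}\label{T:group}
Let $B$ be a pro-$|\Gamma|'$ group that has a presentation with $m$ generators and $m+u$ relations, where $u\geq0$. The distributions of the $X_n$ converge weakly to a probability measure $\mu_{\Gamma,B,u}$ that does not depend on the presentation. It is the unique measure such that, for all finite $\Gamma$-groups $H$ of order prime to $|\Gamma|$,
\[
\int|\Sur_\Gamma(\,\cdot\,,H)|\,d\mu_{\Gamma,B,u}=\frac{|\Sur(B,H/H_0)|}{[H:H^\Gamma]\,|H_0|^{u}},\qquad H_0=[H,\Gamma].
\]
\end{theorem}

Thus $\mu_{\Gamma,1,0}=\mu_\Gamma$. Let $\calC$ be a finite set of finite $\Gamma$-groups of order prime to $|\Gamma|$, and write $G^\calC$ for the pro-$\calC$ completion of $G$.

\begin{corollary}\label{C:dist}
Take the trivial signature and a balanced weight. Let $(Q_j,T_j)$ be a sequence with $q_j\to\infty$, $(q_j,|\Gamma|)=1$, $|T_j|=u+1$ and $G_{Q_j}^\calC\simeq B^\calC$. Assume that the groups in $\calC$ have order prime to every $q_j(q_j^{d_j}-1)$. Then for every finite $\Gamma$-group $H$,
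\[
\lim_{j\to\infty}\limsup_{n\to\infty}\big|\Prob_n(G_K^\calC\simeq H)-\mu_{\Gamma,B,u}(\{G: G^\calC\simeq H\})\big|=0.
\]
\end{corollary}

Lemma~\ref{L:pres} provides a suitable $B$ for any $Q$, as long as $T$ contains a rational place.

We turn to $\Q$. Recall that \cite[Conjecture 1.3]{LWZ} makes two assertions about totally real $\Gamma$-fields ordered by the product of their ramified primes: that $G_K^\calC$ is distributed according to $\mu_\Gamma$, and that the average of $|\Sur_\Gamma(G_K,H)|$ is $[H:H^\Gamma]^{-1}$. Here $H$ is admissible, and $H$ and the groups in $\calC$ have order prime to $2|\Gamma|$.

\begin{theorem}\label{T:Q}
Let $A=\Z/3\times(\Z/4)^3$ and $\Gamma=A\rtimes\Z/2$, where $\Z/2$ acts trivially on $\Z/3$ and by $-1$ on $(\Z/4)^3$. Among the totally real $\Gamma$-extensions $K/\Q$ whose ramified primes have product at most $x$, the proportion with $K^A\neq\Q(\sqrt3)$ is $O((\log x)^{-2})$. Both assertions of \cite[Conjecture 1.3]{LWZ} are false over $\Q$ for this $\Gamma$.
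\end{theorem}

\subsection{Previous work}
Cohen and Martinet \cite{CM} formulated their class group heuristics for all base fields and signatures, ordering by discriminant. Bartel and Lenstra \cite{BL} found that a subfield of positive density spoils this ordering for cyclic quartic fields. Theorem~\ref{T:main} is a non-abelian function field theorem in the generality of \cite{CM} that accounts for this effect.

Ellenberg, Venkatesh, and Westerland \cite{EVW} introduced homological stability into the subject. For totally real extensions of $\F_q(t)$ and $w=1$, Theorem~\ref{T:main} is due to Landesman and Levy \cite{LL1}. Over the same base, roots of unity are treated in \cite{Liu,LL1,SW2} and other signatures by Liu and Willyard \cite{LW}. Willyard \cite{Wil} built a random group over a general global field, away from the primes dividing its class number. For general heights, Loughran and Santens \cite{LS} conjecture the leading constant in Malle's conjecture, and Santens \cite{San} proved their conjecture over $\F_q(t)$ for large $q$. We take from them the word ``balanced'' and the practice, also found in \cite{Alb}, of sorting fields by $K^\Delta$. Our topological input is the work of Landesman and Levy on Hurwitz modules \cite{LL2}, which has been applied over curves of higher genus to other questions in \cite{LL2,ES}.

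The mechanism behind Theorem~\ref{T:Q} is not new. Kl\"uners \cite{Kl} saw that fields with a cyclotomic subfield can be unexpectedly numerous, and Koymans and Pagano \cite{KP} showed that this happens for the product of ramified primes; see also \cite{Wang,LS}. To refute the conjecture one also needs an upper bound for all the other fields, which usually requires unknown bounds for torsion in class groups. Our group is chosen so that the theorem of Fouvry and Kl\"uners \cite{FK} on $4$-ranks suffices.

\subsection{Methods and outline of the paper}
Section~\ref{S:facts} collects facts about coprime actions and $G_K$. Section~\ref{S:group} proves Theorem~\ref{T:group} by computing moments.

In Section~\ref{S:covers} we turn Theorem~\ref{T:main} into a comparison between covers with groups $H\rtimes\Gamma$ and $(H/H_0)\rtimes\Gamma$. Section~\ref{S:count} deduces the theorem from four statements about Hurwitz schemes. Three of them concern numbers of points and are proved in Section~\ref{S:points}. The fourth, proved in Section~\ref{S:comp}, compares the components of the two schemes. The usual lifting invariant is not enough here, because the curve has handles and the moving inertia does not generate the Galois group. We use instead an invariant in the equivariant cohomology of the part of the cover that stays fixed.

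Section~\ref{S:Q} proves Theorem~\ref{T:Q} and is independent of Part II.

\subsection{Further directions}
Our bound $q_0$ depends on $H$. We therefore do not settle \cite[Conjecture 1.3]{LWZ} over $\F_q(t)$, which concerns all $H$ for a single $q$. Over a number field $Q$, the analog of our condition on the constant field is that $K\cap Q(\mu_{|\Gamma|})=Q$. It excludes the fields that dominate in Theorem~\ref{T:Q}. With this condition we expect the formula of Theorem~\ref{T:main} to hold when $|H|$ is prime to the number of roots of unity in the unramified extensions of $Q$, but we prove nothing in this direction.

\subsection{Basic definitions and notation}
A \emph{$\Gamma$-group} is a profinite group on which $\Gamma$ acts continuously. It is \emph{admissible} if it has order prime to $|\Gamma|$ and $[H,\Gamma]=H$. A \emph{pro-$|\Gamma|'$} group is a profinite group of order prime to $|\Gamma|$. The $\Gamma$-action on $G_K$ comes from a Schur--Zassenhaus complement. Pro-$\calC$ completions and weak convergence are as in \cite[Section 3]{LWZ}, without the restriction to admissible groups. A bar over a scheme denotes base change to $\bar k$. A \emph{component} is a connected component over $\bar k$, and it is \emph{fixed} if Frobenius preserves it.

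\bigskip
\begin{center}{\bf Part I: A random extension}\end{center}

\section{Facts about $G_K$}\label{S:facts}

\begin{notation}\label{N}
Let $H$ be a finite $\Gamma$-group of order prime to $|\Gamma|$. Put
\[
G=H\rtimes\Gamma,\quad H_0=[H,\Delta],\quad N=H_0\rtimes\Delta,\quad \bar G=G/H_0,\quad \nu(H)=\frac{|H^\Gamma|}{\prod_{v\in T}|H^{\Gamma_v}|}.
\]
Let $\bar c\subset\Gamma$ be the set of elements of least weight. Let $c$ be the set of $g\in G$ whose image lies in $\bar c$ and has the same order as $g$.
\end{notation}

\begin{lemma}\label{L:coprime}
\begin{enumerate}
\item The set $c$ generates $N$, which is normal in $G$. Two elements $g,g'\in c$ with the same image in $\Gamma$ are conjugate under $H_0$, and the quotients $g'g^{-1}$ generate $H_0$. Hence $[H_0,\Delta]=H_0$, $c/N=\bar c/\Delta$ and $N^{\mathrm{ab}}=\Delta^{\mathrm{ab}}$.
\item A normal subgroup of $G$ that surjects onto $\Gamma$ contains $[H,\Gamma]\rtimes\Gamma$.
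\item We have $\nu(H)=\nu(H_0)\nu(H/H_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Schur--Zassenhaus theorem, $c$ is the set of $G$-conjugates of $\bar c$. So it generates the normal closure of $\Delta$, which is $N$. The same theorem in $H_0\rtimes\langle\gamma\rangle$ gives the conjugacy. The elements $g'g^{-1}$ generate a normal subgroup contained in $H_0$. Modulo this subgroup $N$ is generated by $\bar c$, so the subgroup is $H_0$. This proves (1). A subgroup as in (2) contains a complement of $H$, and hence all of them. Part (3) holds because taking invariants is exact for coprime actions.
\end{proof}

\begin{lemma}\label{L:descend}
If $\Delta$ acts trivially on $H$, then $|\Sur_\Gamma(G_K,H)|=|\Sur_\Gamma(G_{K^\Delta},H)|$. This holds for any normal subgroup $\Delta$, and also over number fields.
\end{lemma}

\begin{proof}
An $H$-extension of $K$ counted on the left has group $H\times\Delta$ over $K^\Delta$. Its inertia groups, and its decomposition groups above $T$, have order dividing $|\Delta|$, so they have trivial image in $H$. It therefore comes from an $H$-extension of $K^\Delta$ counted on the right. Composition with $K$ gives the inverse map.
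\end{proof}

\begin{lemma}\label{L:pres}
Suppose that $T$ contains a rational place $\infty$, and let $g$ be the genus of $X$. There is a pro-$|\Gamma|'$ group $B$ with $2g$ generators and $2g+|T|-1$ relations that has the same maximal quotient of order prime to $q(q-1)$ as $G_Q$.
\end{lemma}

\begin{proof}
The prime-to-$q|\Gamma|$ fundamental group of $\bar X\setminus\{\infty\}$ is free on generators $x_1,\dots,x_{2g}$. Let $\sigma$ be a Frobenius element at $\infty$, and $z$ a generator of inertia there, so that $\sigma(z)=z^q$. To obtain $G_Q$ away from $q$ we kill $\sigma$, $z$, and a Frobenius element at each other place of $T$. Killing $\sigma$ imposes the $2g$ relations $x_i^{-1}\sigma(x_i)$. These imply $z^{q-1}=1$, so the relation $z$ is redundant away from $q-1$. Lift the remaining relations to the free pro-$|\Gamma|'$ group.
\end{proof}

\section{A random extension of $B$}\label{S:group}

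Write $B=F/\langle\!\langle r_1,\dots,r_{m+u}\rangle\!\rangle$, where $F$ is free pro-$|\Gamma|'$ of rank $m$, with trivial $\Gamma$-action. Let $\calF_n$ be the free admissible $\Gamma$-group of \cite[Section 3.1]{LWZ}. It is admissible, and $|\Hom_\Gamma(\calF_n,H)|=[H:H^\Gamma]^n$. If $H$ is admissible, the proportion of these maps that are surjective tends to $1$ as $n\to\infty$ \cite[Section 4]{LWZ}.

Let $E_n$ be the pro-$|\Gamma|'$ free product of $F$ and $\calF_n$, and let $J$ be the kernel of $E_n\to F$. For $n\geq m$ choose independent Haar random elements $y_1,\dots,y_{m+u}$ and $s_1,\dots,s_{n+1-m}$ of $J$. Define $X_n$ to be the quotient of $E_n$ by the closed normal $\Gamma$-subgroup generated by
\[
r_iy_i\quad(1\leq i\leq m+u),\qquad s_j^{-1}\gamma(s_j)\quad(1\leq j\leq n+1-m,\ \gamma\in\Gamma).
\]
The largest quotient of $X_n$ with trivial $\Gamma$-action is $B$.

We use the following theorem of Sawin and Wood \cite[Theorems 1.6--1.8 and Section 6]{SW1}, which extends \cite{Saw}. Suppose that for a sequence of random $\Gamma$-groups the expected number of surjections onto each finite $H$ converges to $M_H$, where $M_H=O(|H|^{O(1)})$. Then there is a unique measure with moments $M_H$, and the sequence converges weakly to it. The same holds within the groups of a fixed level $\calC$.

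\begin{proof}[Proof of Theorem~\ref{T:group}]
Let $H_0=[H,\Gamma]$, which is admissible by Lemma~\ref{L:coprime}, and let $e=[H:H^\Gamma]=[H_0:H_0^\Gamma]$. A surjection $X_n\to H$ induces a surjection $\rho\colon B\to H/H_0$. Fix $\rho$. The map $H^\Gamma\to H/H_0$ is onto with kernel $H_0^\Gamma$, so $\rho$ has $|H_0^\Gamma|^me^n$ equivariant lifts $\psi\colon E_n\to H$. A proportion tending to $1$ of them map $\calF_n$ onto $H_0$, and so are surjective.

A surjective $\psi$ maps $J$ onto $H_0$, and $\psi(r_i)\in H_0$. Thus $\psi(r_iy_i)=1$ with probability $|H_0|^{-1}$, and $\psi(s_j)$ is fixed by $\Gamma$ with probability $e^{-1}$. The expected number of surjections $X_n\to H$ over $\rho$ therefore tends to
\[
|H_0^\Gamma|^m\,e^n\,|H_0|^{-m-u}\,e^{-(n+1-m)}=e^{-1}|H_0|^{-u}.
\]
Sum over $\rho$. The result is at most $|H|^m$ and depends only on $B$ and $u$, so the theorem of Sawin and Wood applies.
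\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:dist}, given Theorem~\ref{T:main}]
Let $H'$ have level $\calC$. For large $j$, Theorem~\ref{T:main} shows that the $H'$-moment over $Q_j$ tends to that of $\mu_{\Gamma,B,u}$, since $G_{Q_j}^\calC\simeq B^\calC$. If the corollary failed, a diagonal argument would give a sequence of pairs $(j,n_j)$ along which all moments of level $\calC$ converge to those of $\mu_{\Gamma,B,u}$, while the probability of $H$ does not. This contradicts the theorem of Sawin and Wood.
\end{proof}

\bigskip
\begin{center}{\bf Part II: Counting over function fields}\end{center}

\section{Surjections and framed covers}\label{S:covers}

In Part II we use Notation~\ref{N} and assume $(q,|G|)=1$. Let $\calE_n$ be the set of surjections $\Gal_Q\to\Gamma$ whose field $K$ lies in the family defining $\E_n$. Each $\Gamma$-extension occurs equally often, so $\E_n$ is the average over $\calE_n$.

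A \emph{framed cover} is a $G$-cover $C\to X$, possibly disconnected, whose inertia groups meet $H$ trivially, together with an isomorphism over $Q_v$, for each $v\in T$, with the torsor defined by $\phi_v\colon\Gal_{Q_v}\to\Gamma\subset G$. Framed covers have no automorphisms. Since all covers are tame, those with $r$ branch points outside $T$ form a finite \'etale scheme over $\Conf_r(X\setminus T)$, and the same is true for a lift of $(\bar X,\bar T)$ to the Witt vectors \cite{Wew,ACV}. (In families, a framing is an isomorphism over the residual gerbes of a root stack at $T$.) Let $\Hur_G$ be the union of these schemes over $r$.

A framed cover is \emph{full} if its geometric monodromy group contains $[H,\Gamma]\rtimes\Gamma$. Fix compatible primitive roots of unity in $\bar k$. The \emph{type} $\um=(m_\lambda)$ of a cover records, for each non-trivial conjugacy class $\lambda$ of $\Gamma$, the number of geometric branch points outside $T$ whose monodromy maps to $\lambda$. Its height is $\sum w(\lambda)m_\lambda$. The type of a cover over $k$ is \emph{$q$-invariant}, meaning that $m_{\lambda^q}=m_\lambda$. Let $\mathcal N_G(n)$ be the set of full framed covers over $k$ that are connected and have height at most $n$.

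\begin{lemma}\label{L:dictionary}
There is a constant $\kappa_0>0$, independent of $H$ and $n$, such that
\[
\sum_{K\in\calE_n}|\Sur_\Gamma(G_K,H)|=\kappa_0\,\nu(H)\,|\mathcal N_G(n)|.
\]
The identity remains true if both sides are weighted by a function of the isomorphism class of the $G$-cover.
\end{lemma}

\begin{proof}
We argue as in \cite[Lemma 9.3]{LWZ}. Consider the surjections $\psi\colon\Gal_Q\to G$ that lift a given element of $\calE_n$ and factor through $G_K\rtimes\Gamma$. Those that carry the complement $\Gamma$ to the standard complement in $G$ correspond to $\Sur_\Gamma(G_K,H)$. The complements in $G$ form one $H$-orbit of size $[H:H^\Gamma]$. So there are $[H:H^\Gamma]\,|\Sur_\Gamma(G_K,H)|$ maps $\psi$.

By Schur--Zassenhaus, $\psi|_{\Gal_{Q_v}}$ is conjugate to $\phi_v$ for $v\in T$, and by Lemma~\ref{L:coprime}(2) the cover is full. Conversely every element of $\mathcal N_G(n)$ arises from such a $\psi$. The framings at $v$ form a torsor under $C_G(\Gamma_v)=H^{\Gamma_v}\rtimes C_\Gamma(\Gamma_v)$. Finally, framed covers are the orbits of the free action of $G$ on pairs consisting of $\psi$ and a framing. This gives the lemma with $\kappa_0=|\Gamma|/\prod_v|C_\Gamma(\Gamma_v)|$.
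\end{proof}

\section{The function field count}\label{S:count}

\subsection{Properties of the Hurwitz schemes}
Let $a$ be the least weight, let $b$ be the number of orbits of $\lambda\mapsto\lambda^q$ on the classes in $\bar c$, and put $\Xi(n)=n^{b-1}q^{n/a}$. A branch point outside $T$ is \emph{rare} if its weight exceeds $a$.

Fix a finite set $S$ of places disjoint from $T$, and put $U=X\setminus(S\cup T)$. If $C$ has rare branch locus $S$, then $C/N$ is \'etale over $U$, so there are finitely many possibilities for it. Fix a connected $G/N$-cover $C_0$ over $k$, with its framing. Let $Y_G(S,C_0)$ be the scheme of full framed covers with rare branch locus $S$ and with $C/N\simeq C_0$. It is a union of finite \'etale covers of the spaces $\Conf_r(U)$. Since $G/N=\bar G/\Delta$, there is a map
\[
Y_G(S,C_0)\to Y_{\bar G}(S,C_0),\qquad C\mapsto C/H_0.
\]
For a component $Y$ of either scheme, let $\min(Y)$ be the least $m_\lambda$ with $\lambda\subset\bar c$.

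The next three propositions hold when $q$ exceeds a bound depending only on $G$. They are proved in Section~\ref{S:points}.

\begin{proposition}\label{P:upper}
The number of full framed covers over $k$ of type $\um$ is $O(q^{\sum m_\lambda})$. The implied constant depends only on $G$, the genus of $X$, and $\deg T$.
\end{proposition}

\begin{proposition}\label{P:points}
Given $S$ and $C_0$, there is $\kappa>0$ such that the fixed components $Y$ of both $Y_G(S,C_0)$ and $Y_{\bar G}(S,C_0)$ satisfy $|Y(k)|=(\kappa+o(1))q^{\dim Y}$ as $\min(Y)\to\infty$.
\end{proposition}

\begin{proposition}\label{P:lower}
We have $|\calE_n|\gg\Xi(n)$ for large $n$.
\end{proposition}

To count components we need one more definition. Let $\Lambda=\Z/|H_0|$, let $M$ be the prime-to-$|\Gamma|$ part of $H_2(N,\Z)$, and let $\pi\subset G/N$ be the geometric monodromy group of $C_0$. By Lemma~\ref{L:coprime}, $H^1(N,\Lambda)=0$ and $H^2(N,\Lambda)=\Hom(M,\Lambda)$, which is the dual of $M$. The inertia groups of $C_0$ have order prime to $|\Lambda|$, so the equivariant cohomology $H^*_{G/N}(\bar C_0,\Lambda)$ equals $H^*(\bar X,\Lambda)$. As $H^3(\bar X,\Lambda)=0$, the Hochschild--Serre spectral sequence gives
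\begin{equation}\label{E:seq}
0\to H^2(\bar X,\Lambda)\to H^2_G(\bar C_0,\Lambda)\to\Hom(M_\pi,\Lambda)\to0,
\end{equation}
where $M_\pi$ denotes coinvariants. Let $\calR(C_0)$ be the set of retractions $H^2_G(\bar C_0,\Lambda)\to H^2(\bar X,\Lambda)$. Since $H^2(\bar X,\Lambda)=\Lambda(-1)$ is an injective $\Lambda$-module, $\calR(C_0)$ is a torsor under $M_\pi(-1)$. Let $\beta(C_0)$ be the number of its elements fixed by Frobenius. This is either $0$ or the number of Frobenius invariants of $M_\pi(-1)$.

\begin{theorem}\label{T:comp}
There is a number $L$ with the following property. If $Y$ is a fixed component of $Y_{\bar G}(S,C_0)$ with $\min(Y)\geq L$, then exactly $\beta(C_0)$ fixed components of $Y_G(S,C_0)$ lie over $Y$.
\end{theorem}

\subsection{Proof of Theorem~\ref{T:main}}
We prove a version that allows roots of unity. A field $K$ and a surjection $\rho\in\Sur_\Gamma(G_{K^\Delta},H/H_0)$ determine a $G/N$-cover of $X$, which we call $C_\rho$.

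\begin{theorem}\label{T:general}
Keep the hypotheses of Theorem~\ref{T:main}, except the one on $q^d-1$. Then
\[
\E_n\,|\Sur_\Gamma(G_K,H)|=\nu(H_0)\;\E_n\sum_{\rho\in\Sur_\Gamma(G_{K^\Delta},H/H_0)}\beta(C_\rho)+o(1).
\]
\end{theorem}

For example, if $w$ is balanced and $H$ is admissible, then $C_\rho=X$, the sequence \eqref{E:seq} splits canonically, and $\beta=|M[q-1]|$.

\begin{proof}
By Lemmas~\ref{L:coprime}(3), \ref{L:descend} and \ref{L:dictionary} and Proposition~\ref{P:lower}, it suffices to show that
\begin{equation}\label{E:goal}
|\mathcal N_G(n)|=\sum_{C\in\mathcal N_{\bar G}(n)}\beta(C/\Delta)+o(\Xi(n)).
\end{equation}
Note that $\beta\leq|M|$. Rare points have weight at least $a+1$. So a cover of height at most $n$ with $r$ rare points has at most $(n-r)/a$ branch points outside $T$. Summing Proposition~\ref{P:upper} over $q$-invariant types, we find that covers with at least $R$ rare points contribute
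\begin{equation}\label{E:tail}
O\Big(\Xi(n)\sum_{r\geq R}(r+1)^{|\Gamma|}q^{-r/a}\Big)
\end{equation}
to each side of \eqref{E:goal}. Thus both sides are $O(\Xi(n))$. By taking $R$ large, we reduce to proving \eqref{E:goal} for the covers with a single $S$ and a single $C_0$. A full cover is connected exactly when its quotient $C_0$ is, so we are now counting all $k$-points of height at most $n$ on $Y_G(S,C_0)$ and $Y_{\bar G}(S,C_0)$.

For any fixed $L'$, the components with $\min(Y)<L'$ contribute $o(\Xi(n))$, again by Proposition~\ref{P:upper}. Let $Y$ be a fixed component of $Y_{\bar G}(S,C_0)$ with $\min(Y)\geq L'$. By Theorem~\ref{T:comp} and Proposition~\ref{P:points}, the number of $k$-points of $Y_G(S,C_0)$ over $Y$ is $(\beta(C_0)+o(1))|Y(k)|$, uniformly as $L'\to\infty$. Height is constant on components, so summing over $Y$ gives \eqref{E:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
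We show that $\beta(C_\rho)=1$. The constant field extension in $C_\rho$ has group $(G/N)/\pi$. By fullness, $\Gamma$ has trivial image in this group. So every $v\in T$ splits in this extension, and its degree divides $d$. Hence the $d$th power of Frobenius acts on $M_\pi(-1)$ as $q^{\pm d}$. As $q^d-1$ is prime to $|M|$, Frobenius minus $1$ is invertible on $M_\pi(-1)$. An affine map with such a linear part has exactly one fixed point.
\end{proof}

\section{Points on the Hurwitz schemes}\label{S:points}

\subsection{Cohomology}
Let $\Sigma$ be a compact connected oriented surface with non-empty boundary, and let $c'\subset G\setminus\{1\}$ be a union of conjugacy classes. Let $\mathcal H_{\um}$ be the space of $G$-covers of $\Sigma$, trivialized at one point of each boundary circle, that have $m_\lambda\geq1$ branch points of each class $\lambda\subset c'$, and whose monodromy group acts transitively on each $\lambda$. Put $N'=\langle c'\rangle$. On a component of $\mathcal H_{\um}$, the quotient by $N'$ is a fixed unbranched $G/N'$-cover. The action of $G/N'$ on $c'/N'$ then gives a covering $\widetilde\Sigma\to\Sigma$, to which each branch point lifts canonically. Let $\Conf_{\um}(\widetilde\Sigma/\Sigma)$ be the space of configurations with $m_\lambda$ points on the part of $\widetilde\Sigma$ indexed by $\lambda$, all having distinct images in $\Sigma$.

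\begin{theorem}[Landesman--Levy]\label{T:LL}
\begin{enumerate}
\item We have $\dim H^i(\mathcal H_{\um},\Q)\leq C_1C_2^i$ for all $i$ and $\um$, where $C_1$ depends only on $G$ and $\Sigma$, and $C_2$ depends only on $G$.
\item Fix $i$. If all $m_\lambda$ are large, the map from each component of $\mathcal H_{\um}$ to $\Conf_{\um}(\widetilde\Sigma/\Sigma)$ is an isomorphism on $H^i(-,\Q)$.
\end{enumerate}
\end{theorem}

This is the form in which we use \cite[Theorems 1.4.8 and 1.4.9]{LL2}. In the language of that paper, $\mathcal H_{\um}$ is a union of components of the spaces $\operatorname{CHur}$ of finitely many bijective Hurwitz modules over the rack $c'$. The first theorem says that adding a branch point of class $\lambda$ is an isomorphism on $H_i$ when $m_\lambda>Ii+J$, with $I$ and $J$ depending only on $G$. For (1) we may therefore assume that there are $r\leq|G|(Ii+J+1)$ branch points. The space is then a cover of degree $O_{G,\Sigma}(|G|^r)$ of $\Conf_r(\Sigma)$, which has a decomposition into $O_\Sigma(4^r)$ cells (see \cite{EL}). The second theorem says that, in a stable range, dividing the rack and the module by one class does not change the rational homology of a component. Applying it to each class in turn gives (2).

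Ordered configuration spaces of a lifted curve have compactifications with relative normal crossings boundary. So components and $\ell$-adic cohomology of our finite \'etale covers are the same over $\bar k$ and over $\C$, compatibly with maps; see \cite[Proposition 7.7]{EVW} and \cite[proof of Lemma 10.3]{LWZ}. Full covers satisfy the transitivity condition, by Lemma~\ref{L:coprime}(1) for the weight $1$. From now on we assume $q>4C_2^2$, for each of $G$, $\bar G$ and $\Gamma$.

\begin{proof}[Proof of Proposition~\ref{P:upper}]
Remove discs around $T$ to obtain $\Sigma$, and let $c'$ consist of the classes that occur. By the trace formula and Deligne's bounds, the number of points is at most $q^{\sum m_\lambda}\sum_iC_1C_2^iq^{-i/2}\leq2C_1q^{\sum m_\lambda}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:points}]
Now remove discs around $S\cup T$ and take $c'=c$. The covering $\widetilde\Sigma$ has a model $\widetilde U\to U$ over $k$, obtained by twisting the set $c/N$ by $C_0$ and by the inverse cyclotomic character. Since $c/N=\bar c/\Delta$, it is the same for $G$ and $\bar G$. The map $Y\to\Conf_{\um}(\widetilde U/U)$ is finite \'etale and defined over $k$, so it is injective on cohomology. By Theorem~\ref{T:LL}, the numbers of $k$-points of the two spaces differ by $o(q^{\dim Y})$.

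The connected components $\widetilde U_\omega$ of $\widetilde U$ over $k$ correspond to the orbits $\omega$ of $\lambda\mapsto\lambda^q$, and $\widetilde U_\omega$ has constant field of degree $|\omega|$. Let $r_\omega(P)$ be the number of points of $\widetilde U_\omega$ of relative degree $1$ over a closed point $P$. The generating function for the $k$-points of the spaces $\Conf_{\um}(\widetilde U/U)$ is
\[
\prod_{P\in U}\Big(1+\sum_\omega r_\omega(P)z_\omega^{\deg P}\Big)=E(z)\prod_\omega\big(1-(qz_\omega)^{|\omega|}\big)^{-1}.
\]
Compare the left side with the product of the zeta functions of the affine curves $\widetilde U_\omega$. This shows that $E$ is a power series in the $z_\omega^{|\omega|}$, is holomorphic for $|z_\omega|<q^{-1/2}$, and has a positive value $\kappa$ at $z_\omega=1/q$. So the coefficients are $(\kappa+o(1))q^{\dim Y}$.
\end{proof}

\subsection{Lower bounds}
We construct fixed components by patching, in the manner of Harbater. Start with any framed $\Gamma$-cover over $k$, and a set $\Omega$ of orbits of $\lambda\mapsto\lambda^q$. For each $\omega\in\Omega$ choose a different place $x_\omega\notin T$ that splits completely in the cover. Let $k_\omega$ be its residue field, and let $\gamma$ lie in a class of $\omega$.

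Put $D=|\Gamma|\varphi(|\Gamma|)$. For $j_\omega\geq1$, let $P\in k_\omega[t]$ be a prime of degree $j_\omega D$. The group $(k_\omega[t]/P)^\times/k_\omega^\times$ is cyclic of order divisible by $|\Gamma|$. By class field theory there is a $\langle\gamma\rangle$-cover of $\mathbb P^1_{k_\omega}$ that is split at $\infty$, totally ramified at $P$, and unramified elsewhere. After applying an automorphism of $\langle\gamma\rangle$, its monodromy classes lie in $\omega$. Induce it to $\Gamma$, and glue its fiber at $\infty$ to the fiber at $x_\omega$.

We obtain a tame cover of the special fiber of the blow-up of $X_{k[[\tau]]}$ at the points $x_\omega$, and it is \'etale at the nodes. Lift the branch divisor, keeping the old branch points constant. The cover and its framing then extend uniquely over $k[[\tau]]$, and give a $k((\tau))$-point of $\Hur_\Gamma$. As $k$ is algebraically closed in $k((\tau))$, this point lies on a fixed component. Its type is
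\begin{equation}\label{E:types}
\um_0+\sum_{\omega\in\Omega}j_\omega\,\underline e_\omega,
\end{equation}
where $\um_0$ is the original type and $\underline e_\omega$ is a fixed positive multiple of the indicator function of $\omega$. If $\Omega$ consists of all orbits, then the geometric monodromy group meets every conjugacy class, so it is $\Gamma$ by Jordan's lemma.

\begin{proof}[Proof of Proposition~\ref{P:lower}]
Let $\Omega$ be the set of orbits in $\bar c$. If $w=1$, start with the homomorphism in the definition of a signature. The case $w=1$ will show that the family is non-empty, so for general $w$ we may start with a member of the family. In both cases the new covers are full, and the rare branch locus $S$ does not move. So we obtain fixed components of the finitely many schemes $Y_\Gamma(S,C_0)$. Among the types \eqref{E:types} there are $\gg n^{b-1}$ with height in $[n-O(1),n]$ and all $j_\omega$ large. By Proposition~\ref{P:points}, each gives $\gg q^{n/a}$ points.
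\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:balanced}]
It remains to treat $\Delta\neq\Gamma$ over $\F_q(t)$. In this proof, constants do not depend on $q$. Apply the construction to the trivial cover, with all orbits, with rational points $x_\omega$, and with $j_\omega=1$ outside $\bar c$. It gives $\gg n^{b-1}$ fixed components of $\Hur_\Gamma$ that are full, of height at most $n$, and of dimension at least $n/a-C_3$, where $C_3$ depends only on $\Gamma$ and $w$. By Theorem~\ref{T:LL}(1), for large $q$ each has at least $q^{n/a-C_3}/2$ points. Thus $|\calE_n|\gg q^{-C_3}\Xi(n)$.

Let $\ell\nmid2|\Gamma|$ be prime, let $V$ be a non-trivial irreducible $\F_\ell[\Gamma/\Delta]$-module, and let $H=V^{R|\Gamma|}$ with $R>aC_3$. If $G_K$ surjects onto $H$, then so does the Jacobian of $K^\Delta$, by Lemma~\ref{L:descend}. Hence $K^\Delta$ has genus at least $R|\Gamma|/2$, and $K$ has at least $R$ rare points by Riemann--Hurwitz. By \eqref{E:tail},
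\[
\limsup_{n\to\infty}\E_n\,|\Sur_\Gamma(G_K,H)|=O_H(q^{C_3-R/a}).
\]
For large $q$ this is less than the value $|H|^{-1}$ given by the formula.
\end{proof}

\section{Proof of Theorem~\ref{T:comp}}\label{S:comp}

A geometric point $C$ of $Y_G(S,C_0)$ comes with a $G$-equivariant map $C\to\bar C_0$, which is unique because of the framing. Its inertia groups have order prime to $|\Lambda|$. So we obtain
\[
\operatorname{inv}(C)\colon H^2_G(\bar C_0,\Lambda)\to H^2_G(C,\Lambda)=H^2(\bar X,\Lambda),
\]
an element of $\calR(C_0)$. This invariant commutes with Frobenius. By smooth and proper base change it is locally constant in families, including in mixed characteristic. For $C_0=\mathbb P^1$ it is the prime-to-$|\Gamma|$ part of the lifting invariant of \cite{Wood}, and closely related invariants appear in \cite{Liu,SW2}.

It suffices to prove the following over $\C$: \emph{if $\min(Y)$ is large, then $\operatorname{inv}$ is a bijection from the set of components over $Y$ to $\calR(C_0)$.} Note that a lift to $G$ of a point of $Y$ is full exactly when its monodromy group contains $H_0$.

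\subsection{Covers of a disc}
Let $\mathcal U$ be the group with generators $[g]$ for $g\in c$ and relations $[g][h][g]^{-1}=[ghg^{-1}]$. The \emph{class} of a tuple $\ug\in c^r$ is $[g_1]\cdots[g_r]$. We recall two facts from \cite[Theorems 2.5 and 3.1]{Wood}.

First, the kernel of $\mathcal U\to N$ is central. The kernel of $\mathcal U\to N\times\Z^{c/N}$ is $H_2(N,c)$, the quotient of $H_2(N,\Z)$ by the classes of commuting pairs $(g,h)$ with $g\in c$.

Second, there is $L_0$ such that taking classes is a bijection from the braid orbits of tuples that generate $N$ and have at least $L_0$ entries in each $N$-class of $c$ onto the elements of $\mathcal U$ with all degrees at least $L_0$. This is the Conway--Parker theorem.

Define $\bar{\mathcal U}$ in the same way from $(\Delta,\bar c)$, and choose $L_0$ to work for both groups. We have $H_2(N,\Z)=M\times H_2(\Delta,\Z)$. The classes of the commuting pairs above are killed by $|\Gamma|$, and $N\to\Delta$ is split, so $H_2(N,c)=M\times H_2(\Delta,\bar c)$. Since $c/N=\bar c/\Delta$, we obtain an exact sequence
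\begin{equation}\label{E:U}
1\to M\to\mathcal U\to\bar{\mathcal U}\times_\Delta N\to1.
\end{equation}
For surjectivity, note that $[g'][g]^{-1}\mapsto(1,g'g^{-1})$ when $g$ and $g'$ have the same image, and use Lemma~\ref{L:coprime}(1).

Call a tuple \emph{large} if it generates $N$ and has at least $L_1$ entries in each $N$-class, where $L_1$ is a sufficiently large constant. By the Conway--Parker theorem, any prescribed tuple of bounded length can be split off from a large tuple by braid moves, leaving a tuple that still generates $N$.

\subsection{Covers of a surface}
Let $\Sigma$ be the complement of small discs around the points of $S\cup T$. Cut $\Sigma$ into a polygon along disjoint arcs $\alpha_1,\dots,\alpha_s$ with endpoints on $\partial\Sigma$. Fix a $G$-torsor on $\partial\Sigma$, trivialized at these endpoints and at a base point. Consider covers with this boundary and with given branch points inside the polygon. Such a cover is described by its holonomies $t_j\in G$ along the arcs and by a tuple $\ug\in c^r$. The only constraint is that $g_1\cdots g_r$ equal the holonomy around the polygon, which is determined by the $t_j$.

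We use two moves, neither of which changes the component.
\begin{enumerate}
\item[(A)] Push a cluster of branch points across $\alpha_j$. This multiplies $t_j$ by the monodromy around the cluster, or by its inverse, and leaves the other holonomies unchanged.
\item[(B)] Drag a small cluster with product $1$ along a loop that avoids the other branch points. The cover obtained by erasing the cluster does not change, and the cluster is conjugated by the monodromy of that cover along the loop.
\end{enumerate}

\begin{lemma}\label{L:difference}
Suppose that two covers have the same boundary and the same $t_j$, and that the classes of their tuples differ by $\mu\in M$. Then their invariants differ by the image of $\mu$ in $M_\pi$, up to a universal sign.
\end{lemma}

\begin{proof}
The covers agree outside the polygon, and over the polygon $C_0$ is trivial. So the difference of the invariants on $\xi\in H^2_G(C_0,\Lambda)$ is the value of $\xi|_N\in H^2(N,\Lambda)$ on the branched $N$-cover of the sphere obtained by gluing the two polygons. Let $\hat N$ be the central extension of $N$ with class $\xi|_N$, and let $\hat g$ be the unique lift of $g\in c$ of the same order. Up to sign, this value is the ratio of the products $\hat g_1\cdots\hat g_r$ for the two tuples. The homomorphism $\mathcal U\to\hat N$ given by $[g]\mapsto\hat g$ restricts to $\xi|_N$ on $M$. So the ratio is $\xi|_N(\mu)$.
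\end{proof}

\subsection{Injectivity}
Take two components over $Y$ with the same invariant. Each maps onto $Y$, so they contain points $C$ and $C'$ over the same point of $Y$. The restrictions of $C$ and $C'$ to $\partial\Sigma$ are isomorphic over their common quotient. At $T$ we use the framings, and at $S$ we use Schur--Zassenhaus. We identify these restrictions and proceed in three steps.

\emph{Step 1: we make both tuples large.} We move the common branch locus, so that $C/H_0$ and $C'/H_0$ stay equal. Regard the two tuples as one tuple with entries in $c\times c$. If a class $\lambda$ occurs often enough, then some $|G|+1$ entries over $\lambda$ are equal. Braid moves bring $|G|$ of them together into a cluster with product $1$, and erasing this cluster does not change the monodromy groups. Since $\min(Y)$ is large, we can form many such clusters in each class. Both monodromy groups are transitive on the elements of $c$ over $\lambda$. Using (B), arrange that the $C$-labels of half of the clusters run through each element of $c$ at least $L_1$ times. Do the same for $C'$ with the other half.

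Now both tuples are large. They have the same class in $\bar{\mathcal U}$, and $t_j\equiv t_j'$ modulo $H_0$.

\emph{Step 2: we make $t_j=t_j'$ by moving $C$ alone.} Let $g,g'\in c$ have the same image in $\Gamma$. Consider the tuples $(g',g,\dots,g)$ and $(g,g,\dots,g)$ of length $|G|$, with labels read from the initial point of $\alpha_j$. Split off a copy of the first beside $\alpha_j$ and push it across. Then split off a copy of the second on the other side and push it back. This multiplies $t_j$ by $(g'g^{-1})^{\pm1}$.

Modulo $H_0$ the two clusters are equal and have product $1$, so their classes in $\bar{\mathcal U}$ are central. The second crossing therefore undoes the effect of the first on the class of the tuple in $\bar{\mathcal U}$. In particular the degrees are restored, and the tuple is still large. The elements $g'g^{-1}$ generate $H_0$, so by repeating this we reach $t_j=t_j'$ for all $j$.

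\emph{Step 3: we make the classes in $\mathcal U$ equal.} The tuples now have the same product and the same class in $\bar{\mathcal U}$. By \eqref{E:U} their classes differ by some $\mu\in M$. By Lemma~\ref{L:difference}, $\mu$ has trivial image in $M_\pi$. So $\mu$ is a product of elements ${}^{\sigma}\!\mu_1\cdot\mu_1^{-1}$ with $\mu_1\in M$ and $\sigma\in\pi$.

The central element $z=\prod_{g\in c}[g]^{|G|L_0}$ is fixed by $G$. By the Conway--Parker theorem, $\mu_1z$ is the class of a tuple of bounded length with product $1$. Split this tuple off, and drag it along a loop whose monodromy maps to $\sigma$. This multiplies the class by ${}^{\sigma}\!\mu_1\cdot\mu_1^{-1}$ and changes no $t_j$. After finitely many such moves the classes agree. The tuples are then braid equivalent, so the two components are equal.

\subsection{Surjectivity}
As in Step 1, choose a point of $Y$ whose tuple is large for $(\Delta,\bar c)$. Lift its boundary torsor to $G$, using $\phi_v$ at $T$ and lifts of the same order at $S$. Lift its holonomies arbitrarily. The holonomy $h$ around the polygon then lies in $N$. By \eqref{E:U}, the elements of $\mathcal U$ that map to $h$ and to the given class in $\bar{\mathcal U}$ form a coset of $M$.

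By the Conway--Parker theorem for $N$, each element of this coset is the class of a generating tuple, and so defines a full framed cover. By the same theorem for $\Delta$, this cover lies over $Y$. By Lemma~\ref{L:difference}, the invariants of these covers fill $\calR(C_0)$. This proves Theorem~\ref{T:comp}. \qed

\bigskip
\begin{center}{\bf Part III: The conjecture over $\Q$}\end{center}

\section{Proof of Theorem~\ref{T:Q}}\label{S:Q}

Let $A$ and $\Gamma$ be as in Theorem~\ref{T:Q}. Let $F$ be a real quadratic field, with discriminant $D_F$ and character $\chi_F$, and let $\Gal_\Q$ act on $A$ through $\Gal(F/\Q)$. The homomorphisms $\Gal_\Q\to\Gamma$ that lift $\chi_F$ correspond to cocycles with values in $A$. We write $\chi_D$ for the Kronecker symbol, and $\omega(D)$ for the number of primes dividing $D$.

For $p\nmid6D_F$, a cocycle sends a chosen generator of tame inertia to an element of
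\[
A_p=\{y\in A:\operatorname{Frob}_p(y)=py\}.
\]
The number of non-zero elements of $A_p$ is
\begin{equation}\label{E:f}
\begin{split}
f_F(p)&=\big(2+\chi_{-3}(p)\big)\big(36+28\chi_{-4}\chi_F(p)\big)-1\\
&=71+36\chi_{-3}(p)+56\chi_{-4}\chi_F(p)+28\chi_{12}\chi_F(p).
\end{split}
\end{equation}
The mean of $f_F$ over primes is $99$ for $F=\Q(\sqrt3)$, and it is $71$ for every other real $F$. We show that summing over the other fields does not close this gap.

\subsection{Fields containing $\sqrt3$}

\begin{lemma}\label{L:many}
There are $\gg x(\log x)^{98}$ totally real $\Gamma$-extensions with $K^A=\Q(\sqrt3)$ whose ramified primes have product at most $x$.
\end{lemma}

\begin{proof}
Let $F=\Q(\sqrt3)$. The group $A_p$ is the quotient of $H^1(\Q_p,A)$ by the unramified classes. Consider the map to $\bigoplus_{p\nmid6}A_p$ from the classes in $H^1(\Q,A)$ that are trivial at $\infty$. By Poitou--Tate duality \cite[Chapter VIII]{NSW}, its cokernel is dual to a group of classes in the dual module that are unramified outside $6$. So the cokernel is finite. Choose representatives for it, supported on the primes dividing some integer $m_0$. Then every element of $\bigoplus_{p\nmid6m_0}A_p$ comes from a class that is trivial at $\infty$, and so from a totally real extension.

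Choose four primes $p_i\equiv1\pmod{12}$ that do not divide $m_0$, and prescribe elements of $A_{p_i}=A$ that generate $A$. This forces the homomorphism to $\Gamma$ to be surjective. Put $m_1=6m_0p_1p_2p_3p_4$. The number of surjections obtained is at least the sum of $\prod_{p\mid m}f_F(p)$ over the squarefree $m\leq x/m_1$ prime to $m_1$. Here $f_F=99+92\chi_{-3}$. The associated Dirichlet series is therefore $\zeta(s)^{99}$ times a function that is holomorphic for $\Re s>1/2$ and positive at $s=1$. The lemma follows from Delange's Tauberian theorem.
\end{proof}

\subsection{The other fields}
We need a standard bound for moments of $L$-functions. We include the proof because we need it uniformly in $s$.

\begin{lemma}\label{L:Lmoments}
Let $j$ be a positive even integer. Uniformly for real $s\geq1$, we have $\sum L(s,\chi_D)^j\ll_jZ$, where the sum is over fundamental discriminants $D\neq1$ with $|D|\leq Z$.
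\end{lemma}

\begin{proof}
By partial summation, $L(s,\chi_D)=\sum_{n\leq Z}\chi_D(n)n^{-s}+O(1)$. Split the sum at $Z^{1/(2j)}$.

For the initial part, extend the $j$th moment by positivity to all $D\equiv0,1\pmod4$, and expand. If $n$ is not a square, then $\sum_D\chi_D(n)\ll n$ by periodicity. With $d_j$ the $j$-fold divisor function, the moment is
\[
\ll Z\sum_{n\text{ a square}}\frac{d_j(n)}n+\sum_{n\leq\sqrt Z}d_j(n)\ll_jZ.
\]

Divide the remaining part into $O(\log Z)$ sums $S(\chi_D)$ over ranges contained in $(y,2y]$, with $y\geq Z^{1/(2j)}$. The power $S^{4j}$ has length at most $(2y)^{4j}$ and coefficients at most $d_{4j}(n)y^{-4j}$. Since $y^{4j}\geq Z^2$, the large sieve \cite[Theorem 7.13]{IK} gives $\sum_D|S(\chi_D)|^{8j}\ll(\log Z)^{O_j(1)}$. By H\"older's inequality, $\sum_D|S(\chi_D)|^j\ll Z^{7/8}(\log Z)^{O_j(1)}$, which is enough.
\end{proof}

\begin{lemma}\label{L:few}
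There are $O(x(\log x)^{96})$ totally real $\Gamma$-extensions with $K^A\neq\Q(\sqrt3)$ whose ramified primes have product at most $x$.
\end{lemma}

\begin{proof}
Fix $F=K^A$. We first bound the number of cocycles unramified outside $6D_F$. The factor $\Z/3$ contributes $O(3^{\omega(D_F)})$. A cocycle with values in a factor $\Z/4$ defines a map to the dihedral group of order $8$, and it is determined up to $4$ choices by its restriction to $\Gal_F$. At an odd prime dividing $D_F$, the image of inertia is cyclic and contains a reflection, so it has order $2$. The restriction to $\Gal_F$ is thus a character unramified outside $6$, and there are $O(|\Cl^+(F)[4]|)$ of these. By genus theory, $|\Cl^+(F)[4]|=2^{\omega(D_F)-1+\rk_4F}$, where $\rk_4F$ is the $4$-rank of the narrow class group. Hence the number of cocycles with any given image in $\bigoplus_{p\nmid6D_F}A_p$ is
\[
O\big(24^{\omega(D_F)}\,8^{\rk_4F}\big).
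\]

Suppose that $Z<D_F\leq2Z$, where $Z\leq4x$, and put $y=8x/Z$. The product $m$ of the ramified primes not dividing $6D_F$ is at most $y$. The second line of \eqref{E:f} is positive at every prime, and we use it to define $f_F(p)$ for all $p$. Put $s=1+1/\log y$. Every real character $\chi$ satisfies $\exp\big(\sum_{p\leq y}\chi(p)/p\big)\asymp L(s,\chi)$ with absolute constants. Summing over squarefree $m$, we get
\[
\sum_{m\leq y}\ \prod_{p\mid m}f_F(p)\leq y\prod_{p\leq y}\Big(1+\frac{f_F(p)}p\Big)\ll y(\log x)^{71}L(s,\chi_{-4}\chi_F)^{56}L(s,\chi_{12}\chi_F)^{28}.
\]

Since $F$ is real and $F\neq\Q(\sqrt3)$, both characters on the right are non-principal. Up to Euler factors at $2$ and $3$ they are primitive, of conductor $O(Z)$, and each determines $F$. By Lemma~\ref{L:Lmoments}, every fixed power of these $L$-values has bounded mean over $F$. Fouvry and Kl\"uners \cite[Theorem 1]{FK} proved that every fixed power of $2^{\rk_4F}$ has bounded mean. Finally, $24^{1.01}<25$ and $\sum_{D\leq2Z}25^{\omega(D)}\ll Z(\log x)^{24}$. H\"older's inequality with exponents $1.01,303,303,303$ now gives
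\[
\sum_{\substack{Z<D_F\leq2Z\\ D_F\neq12}}24^{\omega(D_F)}\,8^{\rk_4F}\,L(s,\chi_{-4}\chi_F)^{56}L(s,\chi_{12}\chi_F)^{28}\ll Z(\log x)^{24}.
\]
So each of the $O(\log x)$ dyadic ranges of $D_F$ contributes $O(x(\log x)^{95})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Q}]
The bound on the proportion follows from Lemmas~\ref{L:many} and \ref{L:few}. Let $H=\Z/5$, with $\Gamma/A$ acting by $-1$. This group is admissible and has order prime to $2|\Gamma|$. Put $\sigma(K)=|\Sur_\Gamma(G_K,H)|$. The field $\Q(\sqrt3)$ has class number $1$, so by Lemma~\ref{L:descend} we have $\sigma(K)=0$ for a proportion of the fields that tends to $1$.

Let $\calC=\{H\}$. Then $G_K^\calC$ is trivial exactly when $\sigma(K)=0$, so this event has density $1$. Its $\mu_\Gamma$-measure is less than $1$, because the $H$-moment of $\mu_\Gamma$ is $1/5$. So the first assertion of the conjecture is false.

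We have $|\Sur_\Gamma(G_K,H^2)|=\sigma(K)(\sigma(K)-4)$. If the second assertion held for both $H$ and $H^2$, the mean of $\sigma^2$ would be bounded. By the Cauchy--Schwarz inequality the mean of $\sigma$ would then tend to $0$, and not to $1/5$. So the second assertion fails for $H$ or for $H^2$.
\end{proof}

\begin{thebibliography}{NSW}

\bibitem[ACV]{ACV} D.~Abramovich, A.~Corti, and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003).

\bibitem[Alb]{Alb} B.~Alberts, \emph{Statistics of the first Galois cohomology group: a refinement of Malle's conjecture}, Algebra Number Theory \textbf{15} (2021).

\bibitem[BL]{BL} A.~Bartel and H.~W. Lenstra, \emph{On class groups of random number fields}, Proc. Lond. Math. Soc. \textbf{121} (2020).

\bibitem[CM]{CM} H.~Cohen and J.~Martinet, \emph{\'Etude heuristique des groupes de classes des corps de nombres}, J. Reine Angew. Math. \textbf{404} (1990).

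\bibitem[EL]{EL} J.~S. Ellenberg and A.~Landesman, \emph{Homological stability for generalized Hurwitz spaces and Selmer groups in quadratic twist families over function fields}, arXiv:2310.16286.

\bibitem[ES]{ES} J.~S. Ellenberg and M.~Shusterman, \emph{Averages of arithmetic functions over conductors of function fields}, arXiv:2601.01242.

\bibitem[EVW]{EVW} J.~S. Ellenberg, A.~Venkatesh, and C.~Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. \textbf{183} (2016).

\bibitem[FK]{FK} \'E.~Fouvry and J.~Kl\"uners, \emph{On the $4$-rank of class groups of quadratic number fields}, Invent. Math. \textbf{167} (2007).

\bibitem[IK]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[Kl]{Kl} J.~Kl\"uners, \emph{A counterexample to Malle's conjecture on the asymptotics of discriminants}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005).

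\bibitem[KP]{KP} P.~Koymans and C.~Pagano, \emph{Malle's conjecture for fair counting functions}, arXiv:2309.04838.

\bibitem[LL1]{LL1} A.~Landesman and I.~Levy, \emph{Homological stability for Hurwitz spaces and applications}, arXiv:2503.03861.

\bibitem[LL2]{LL2} A.~Landesman and I.~Levy, \emph{The stable homology of Hurwitz modules and applications}, arXiv:2510.02068.

\bibitem[Liu]{Liu} Y.~Liu, \emph{Non-abelian Cohen--Lenstra heuristics in the presence of roots of unity}, arXiv:2202.09471.

\bibitem[LW]{LW} Y.~Liu and K.~Willyard, \emph{The imaginary case of the nonabelian Cohen--Lenstra heuristics}, preprint, 2025.

\bibitem[LWZ]{LWZ} Y.~Liu, M.~M. Wood, and D.~Zureick-Brown, \emph{A predicted distribution for Galois groups of maximal unramified extensions}, Invent. Math. \textbf{237} (2024).

\bibitem[LS]{LS} D.~Loughran and T.~Santens, \emph{The leading constant in Malle's conjecture}, arXiv:2606.04983.

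\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt, and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[San]{San} T.~Santens, \emph{The leading constant in Malle's conjecture over function fields}, preprint, 2025.

\bibitem[Saw]{Saw} W.~Sawin, \emph{Identifying measures on non-abelian groups and modules by their moments via reduction to a local problem}, arXiv:2006.04934.

\bibitem[SW1]{SW1} W.~Sawin and M.~M. Wood, \emph{The moment problem for random objects in a category}, arXiv:2210.06279.

\bibitem[SW2]{SW2} W.~Sawin and M.~M. Wood, \emph{Distributions of unramified extensions of global fields}, arXiv:2602.21032.

\bibitem[Wan]{Wang} J.~Wang, \emph{Counterexamples for T\"urkelli's modification on Malle's conjecture}, preprint, 2025.

\bibitem[Wew]{Wew} S.~Wewers, \emph{Construction of Hurwitz spaces}, thesis, Essen, 1998.

\bibitem[Wil]{Wil} K.~Willyard, \emph{Presentations of Galois groups of unramified extensions of global fields and its predicted distribution}, arXiv:2605.14158.

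\bibitem[Woo]{Wood} M.~M. Wood, \emph{An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland}, Res. Math. Sci. \textbf{8} (2021).

\end{thebibliography}

\end{document}
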